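\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ppd}{\mathsf{ppd}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GC}{\mathcal G}
\newcommand{\TC}{\mathcal T}
\newcommand{\EC}{\mathcal E}
\newcommand{\XC}{\mathcal X}
\newcommand{\CB}{\mathbf C}
\newcommand{\NB}{\mathbf N}
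\newcommand{\OB}{\mathbf O}
\newcommand{\ZB}{\mathbf Z}

\begin{document}

\title[Multiplicities of $p$-rational characters]{Multiplicities of $p$-rational characters and normality of Sylow $p$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. For $p\geq5$ we show that $P$ is normal in $G$ if and only if every $p$-rational irreducible character occurring in $(1_P)^G$ with multiplicity prime to $p$ has degree prime to $p$. For $p=3$ we determine the composition factors that can make this criterion fail. They form an infinite family of groups $\PSL_3(q)$ and $\PSU_3(q)$, given by congruences on $q$. The criterion holds for $p=3$ without exception if all multiplicities not divisible by $9$ are allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the It\^o--Michler theorem, a prime $p$ divides no irreducible character degree of a finite group $G$ exactly when a Sylow $p$-subgroup $P$ of $G$ is normal and abelian. Far fewer characters are needed to detect normality alone. Malle and Navarro \cite{MN} showed that the constituents of $(1_P)^G$ suffice, and Giannelli, Law, Long and Vallejo \cite{GLLV} that those of multiplicity prime to $p$ suffice. One can instead restrict the fields of values, and use only the $p$-rational characters \cite{NT} or, for $p=2$, the real ones \cite{DNT}.

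Dolfi, Tiep and Zeng \cite[Theorem A]{DTZ} recently proved that the $p$-rational constituents of $(1_P)^G$ suffice. They raised the question whether the multiplicity can also be required to be prime to $p$. They showed that it can for $p=2$ \cite[Theorem C]{DTZ}, and found by computer that $\PGL_3(4)$ is a counterexample for $p=3$. We answer the question for all odd primes.

Let $\PSL^\epsilon$ denote $\PSL$ if $\epsilon=1$ and $\PSU$ if $\epsilon=-1$. Let $\XC$ be the set of simple groups $\PSL_3^\epsilon(q)$ such that $\epsilon q-1=3^am$, where
\[
a=1\text{ and }m\equiv1\pmod 9,\qquad\text{or}\qquad a\geq2\text{ and }m\equiv5\pmod 9.
\]
This set is infinite. It contains $\PSL_3(4)$, $\PSU_3(23)$, $\PSL_3(31)$ and $\PSL_3(127)$.

\begin{thmA}
Let $p$ be an odd prime, $G$ a finite group and $P\in\Syl_p(G)$. If $p=3$, assume that no composition factor of $G$ lies in $\XC$. The following are equivalent.
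\begin{description}
\item[(1)] If $\chi\in\Irr(G)$ is $p$-rational and $p\nmid[\chi_P,1_P]$, then $p\nmid\chi(1)$.
\item[(2)] If $\chi\in\Irr(G)$ is $p$-rational and $p\nmid[\chi_P,1_P]$, then $\chi$ has no zero on $P$.
\item[(3)] $P\trianglelefteq G$.
\end{description}
For $p\geq5$ it is enough in {\rm(2)} to consider the elements of order $p$.
\end{thmA}

No group can be removed from $\XC$.

\begin{thmB}
Suppose that $\PSL_3^\epsilon(q)\in\XC$. For $p=3$, the group $G=\PGL_3^\epsilon(q)$ satisfies {\bf A(1)} and {\bf A(2)}, but not {\bf A(3)}.
\end{thmB}

For $p=3$ there is nevertheless a criterion valid for all groups.

\begin{thmC}
For a finite group $G$ and $P\in\Syl_3(G)$, the following are equivalent.
\begin{description}
\item[(1)] If $\chi\in\Irr(G)$ is $3$-rational and $9\nmid[\chi_P,1_P]$, then $3\nmid\chi(1)$.
\item[(2)] If $\chi\in\Irr(G)$ is $3$-rational and $27\nmid[\chi_P,1_P]$, then $\chi$ has no zero on $P$.
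\item[(3)] $P\trianglelefteq G$.
\end{description}
\end{thmC}

Theorems A and C strengthen \cite[Theorem A]{DTZ} at every odd prime, and for $p\geq5$ Theorem A also strengthens \cite[Theorem A]{GLLV}. By Theorem B, the number $9$ in {\bf C(1)} cannot be replaced by $3$. We do not know whether $27$ can be replaced by $9$ in {\bf C(2)}.

The proofs use the classification of finite simple groups. The reduction to almost simple groups is adapted from \cite{DTZ}, and most of the tori in Section 3 are the ones used there. The main work concerns $\PSL_n^\epsilon(q)$ and $E_6^\epsilon(q)$ when there is an outer diagonal automorphism of order $p$. In these cases \cite{DTZ} shows that certain multiplicities are positive. We need their residues modulo $p$, and these vary with $q$. As was done for symmetric groups in \cite{GLLV}, we pass to virtual characters whose multiplicities can be computed. We do this for a few Deligne--Lusztig characters, and show that the resulting numbers are all divisible by $p$ only for the groups in $\XC$.

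\section{Preliminaries}

From now on $p$ is odd. Our notation for characters is that of \cite{Is}. For a generalized character $\chi$ of a finite group $X$ we put
\[
Z(\chi):=[\chi_P,1_P],\qquad P\in\Syl_p(X),
\]
and write $\chi^\circ$ for the restriction of $\chi$ to the $p$-regular elements. An irreducible character $\chi$ of $p$-defect zero vanishes on all $p$-singular elements. It is therefore $p$-rational, and $Z(\chi)=\chi(1)/|P|$ is prime to $p$.

For integers $a,e$ with $|a|\geq2$ and $e\geq3$, we let $\ppd(a,e)$ be a prime modulo which $a$ has order $e$. By \cite{Zs} it exists unless $(a,e)=(2,6)$ or $(-2,3)$.

Part (ii) of the next lemma is a variant of a known fact about characters that remain irreducible modulo $p$; see \cite[\S4]{MNS}.

\begin{lem}\label{up}
Let $K\trianglelefteq A$, $\theta\in\Irr(K)$ and $\beta\in\Irr(A|\theta)$. Assume that $p\nmid|I:K|$, where $I=I_A(\theta)$.
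\begin{enumerate}[\rm(i)]
\item $Z(\beta)=cZ(\theta)$ for an integer $c$ prime to $p$. If $\theta$ has $p$-defect zero, so does $\beta$.
\item Suppose that $\theta$ is $p$-rational, and that $K$ has an $I$-invariant generalized character $\Psi$ vanishing on $p$-singular elements with $[\Psi,\theta]=p^i$ for some $i\geq0$. Then $\beta$ is $p$-rational.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Being induced from $I$, the character $\beta$ vanishes on the $p$-elements outside $K$. Also $\beta_K$ is $e$ times the sum of the $|A:I|$ conjugates of $\theta$, with $p\nmid e$. Both claims follow, with $c=e|A:I|/|A:K|_p$.

(ii) By the Clifford correspondence we may assume $A=I$. Restricting to the subgroups $K\langle g\rangle$, we may also assume that $A=K\langle g\rangle$, so that $\beta_K=\theta$. Let $\sigma$ be a Galois automorphism fixing the $p'$-roots of unity. Then $\beta^\sigma=\lambda\beta$ with $\lambda\in\Irr(A/K)$, and so $\lambda\beta^\circ=\beta^\circ$.

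Suppose $\lambda\neq1$. Let $\mu$ be a power of $\lambda$ of prime order $\ell$; note that $\ell\neq p$. The sum of any $\langle\mu\rangle$-orbit of irreducible Brauer characters of $A$ is induced from $\ker\mu$. Hence $\beta^\circ$ is induced from $\ker\mu$, and $\theta^\circ=\sum_{j=0}^{\ell-1}\gamma^{g^j}$ for a Brauer character $\gamma$ of $K$. Since $\Psi$ is a $g$-invariant integral combination of projective characters, $\ell$ divides $[\Psi,\theta]$. This is a contradiction.
\end{proof}

\begin{lem}\label{ind}
Let $P\in\Syl_p(G)$, and let $M\trianglelefteq G$ with $MP\trianglelefteq G$. If $M\leq X\leq G$ and $\xi$ is a character of $X$, then $XP$ is a subgroup and $Z(\xi^G)=|G:XP|\,Z(\xi)$.
\end{lem}

\begin{proof}
We have $XP=X(MP)$, and $XgP=XPg$ for all $g\in G$. So there are $|G:XP|$ double cosets $XgP$, and each $X\cap gPg^{-1}$ is a Sylow $p$-subgroup of $X$. Now apply Mackey's formula.
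\end{proof}

\section{Almost simple groups. I}

Theorems A and C will be deduced from the following statement, whose proof occupies Sections 3 and 4.

\begin{thm}\label{simple}
Let $A$ be an almost simple group whose socle $S$ has order divisible by $p$.
\begin{enumerate}[\rm(i)]
\item Unless $p=3$ and $S\in\XC$, some $p$-rational $\beta\in\Irr(A)$ with $p\nmid Z(\beta)$ vanishes at a $p$-element $x\in S$. If $p\geq5$, then $x$ can be taken of order $p$.
\item If $p=3$ and $S\in\XC$, there are $3$-rational $\beta_1,\beta_2\in\Irr(A)$, nontrivial on $S$, such that $9\nmid Z(\beta_1)$ and $3\mid\beta_1(1)$, while $27\nmid Z(\beta_2)$ and $\beta_2$ vanishes at a $3$-element of $S$.
\end{enumerate}
\end{thm}

The conclusion of (i) implies that of (ii), and it holds whenever $A$ has a character of $p$-defect zero.

\begin{lem}\label{easy}
Theorem {\rm\ref{simple}} holds if $S$ is of Lie type in characteristic $p$, if $p\nmid|\Out(S)|$, or if $(S,p)=(\Omega_8^+(2),3)$.
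\end{lem}

\begin{proof}
In the first case let $B=\NB_A(Q)$ with $Q\in\Syl_p(S)$, so that $A=SB$. The Steinberg character $\mathsf{St}$ of $S$ is $A$-invariant and occurs once in the restriction of $(1_B)^A$. So exactly one constituent $\beta$ of $(1_B)^A$ lies over $\mathsf{St}$, and $\beta$ is a rational extension of $\mathsf{St}$. As $B$ contains a Sylow $p$-subgroup of $A$, we get $1\leq Z(\beta)\leq Z(\mathsf{St})=1$. Moreover $\beta$ vanishes on $Q\smallsetminus\{1\}$.

Suppose $p\nmid|\Out(S)|$. If $S$ has a character of $p$-defect zero, then so does $A$. Otherwise, by \cite[Corollary 2]{GO}, $p=3$ and $S$ is $Suz$, $Co_3$, or $\mathsf A_n$ with $n\geq7$. For $\mathsf A_n$, \cite[Theorem 2.3]{GLLV} then gives an $\mathsf S_n$-invariant $\theta\in\Irr(S)$ with $3\nmid Z(\theta)$ that vanishes at a $3$-element. It extends to a rational character of $\mathsf S_n$, and we restrict that extension to $A$.

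The three remaining groups have $3$-blocks of defect one, with characters $\chi_1,\chi_2,\chi_3$ of the following degrees \cite{At,MA}.
\[
\begin{array}{c|ccc|c}
S&\chi_1(1)&\chi_2(1)&\chi_3(1)&(\chi_2(1)+\chi_3(1))/|S|_3\\ \hline
Suz&18954&189540&208494&182\\
Co_3&91125&93312&184437&127\\
\Omega_8^+(2)&2268&567&2835&14
\end{array}
\]
In $\Omega_8^+(2)$ there are three such blocks, permuted cyclically by triality. The character $\chi_3$ is the middle vertex of the Brauer tree, so $\Psi=\chi_2+\chi_3$ is projective, and the last column is $Z(\Psi)$. Hence $3\nmid Z(\theta)$ for some $\theta\in\{\chi_2,\chi_3\}$. The degrees in the block are distinct, so $\theta$ is $3$-rational and $\Psi$ is $I_A(\theta)$-invariant. Also $3\nmid|I_A(\theta):S|$. Finally, $S$ has elements of order $9$, and $\theta$ vanishes on them. Lemma \ref{up} completes the proof.
\end{proof}

We may now assume that $S=[H,H]$ with $H=\GC^F$, where $\GC$ is a simple algebraic group of adjoint type in characteristic $r\neq p$ and $F$ is a Steinberg endomorphism. Let $q=r^f$ be the field parameter, and put
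\[
K:=A\cap H,\qquad L:=(\GC^*)^{F^*},
\]
where $(\GC^*,F^*)$ is dual to $(\GC,F)$. Set $v:=\epsilon q$ for $\PSL_n^\epsilon(q)$ and $E_6^\epsilon(q)$, and $v:=q$ otherwise. If $p\mid f$, write $q=q_0^p$ and $v=v_0^p$. We let $\Phi_k$ be the value at $v$ of the $k$th cyclotomic polynomial.

We refer to \cite{C,CE} for Deligne--Lusztig theory and to \cite[Theorem 2.5.12]{GLS} for $\Aut(S)$. The linear characters of $H/S$ are the $\hat z$ with $z\in\ZB(L)$, and the Lusztig series satisfy $\EC(H,s)\hat z=\EC(H,sz)$. Call a semisimple element $s\in L$ \emph{unstable} if no element of order $p$ in $\Aut(S)/H$ maps $\EC(H,s)$ to a series $\EC(H,sz)$ with $z\in\ZB(L)$.

\begin{lem}\label{unst}
\begin{enumerate}[\rm(i)]
\item If $s$ is unstable, $\psi\in\EC(H,s)$, and $\theta\in\Irr(K)$ lies under $\psi$, then $p\nmid|I_A(\theta):K|$.
\item Suppose that each subgroup of order $p$ of $\Aut(S)/H$ is generated by the restriction of a Steinberg endomorphism $F_0$, commuting with $F$, with the following property: some power of $s$ of prime order $\ell\nmid|\ZB(L)|$ is not $\GC^*$-conjugate to an $F_0^*$-fixed element. Then $s$ is unstable.
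\end{enumerate}
\end{lem}

\begin{proof}
(i) If $g\in I_A(\theta)$, then $\psi^g$ lies over $\theta$. As $H/K$ is abelian, $\psi^g=\psi\hat z$ for some $z$. So $gK$ does not have order $p$.

(ii) Otherwise $F_0^*(s)$ is conjugate to $sz$ for some such $F_0$ and some $z\in\ZB(L)$, by \cite[Proposition 7.2]{Ta}. The class of the given power of $s$ is then $F_0^*$-stable. By the Lang--Steinberg theorem it contains an $F_0^*$-fixed element.
\end{proof}

The property in (ii) holds in particular if $|s|$ has a prime divisor $\ell\nmid|\ZB(L)||\GC^{F_0}|$. Unless $p=3$ and $\GC$ has type $D_4$, the group $\Aut(S)/H$ has a subgroup of order $p$ only when $p\mid f$. That subgroup is then unique, and we take $F_0$ with $F_0^p=F$, so that $\GC^{F_0}$ is the group of the same type as $H$ with parameter $q_0$.

\begin{prop}\label{generic}
Suppose that $p$ divides $|\Out(S)|$ but not $|H:S|$, and that $(S,p)\neq(\Omega_8^+(2),3)$. Then $A$ has a character of $p$-defect zero.
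\end{prop}

\begin{proof}
It suffices to find an unstable regular semisimple element $s\in L$ with $p\nmid|\CB_L(s)|$. Indeed, the character in $\EC(H,s)$ then has defect zero, as do its constituents on $K$, and Lemmas \ref{unst}(i) and \ref{up}(i) apply.

\smallskip
(a) Let $p=3$ and let $\GC$ have type $D_4$. Write $F_q$ for the standard Frobenius map and $\tau$ for triality. If $S={}^3D_4(q)$, then $\Out(S)$ is cyclic, and $F_0=F_q$ generates its subgroup of order $3$. An element $s$ of order $\ppd(q,12)$ is regular, with centralizer of order $\Phi_{12}$, and $|s|$ is prime to $|D_4(q)|$.

If $S=\mathrm P\Omega_8^+(q)$, then $q\geq4$. Let $\zeta$ have order $k=(q^2+1)/\gcd(2,q-1)$. Take $s$ of order $k$ with eigenvalues $\zeta^{\pm1},\zeta^{\pm q},\zeta^{\pm2},\zeta^{\pm2q}$ on the natural module. These are distinct since $k>q+2$, so $s$ is regular, with centralizer of order $\Phi_4^2$. The maps $F_0$ to consider are $\tau F_q$ and, if $3\mid f$, also $\tau^{\pm1}F_{q_0}$ and $F_{q_0}$. Their fixed groups have types ${}^3D_4(q)$, ${}^3D_4(q_0)$ and $D_4(q_0)$. The orders of these groups are prime to $\ppd(q,4)$, $\ppd(q_0,4)$ and $\ppd(q_0,12)$ respectively, and each of these primes divides $k$.

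\smallskip
(b) In all other cases $p\mid f$, so $q\geq8$. The table gives the orders, up to sign, of two maximal tori of $L$, each followed by an integer $k$.
\[
\begin{array}{l|lc|lc}
\PSL_n^\epsilon&(v^n-1)/(v-1)&n&v^{n-1}-1&n-1\\
B_n,\ C_n&q^n+1&2n&q^n-1&n\\
D_n,\ n\text{ odd}&(q^{n-1}+1)(q+1)&2n-2&q^n-1&n\\
D_n,\ n\text{ even}&(q^{n-1}+1)(q+1)&2n-2&(q^{n-1}-1)(q-1)&n-1\\
{}^2D_n&q^n+1&2n&(q^{n-1}+1)(q-1)&2n-2\\
G_2&\Phi_6&6&\Phi_3&3\\
{}^3D_4&\Phi_{12}&12&(q^3-1)(q-1)&3\\
F_4&\Phi_{12}&12&\Phi_8&8\\
E_6^\epsilon&\Phi_9&9&\Phi_3\Phi_{12}&12\\
E_7&q^7+1&14&q^7-1&7\\
E_8&\Phi_{30}&30&\Phi_{24}&24\\
{}^2B_2&q\pm\sqrt{2q}+1&4&q-1&1\\
{}^2G_2&q\pm\sqrt{3q}+1&6&q-1&1\\
{}^2F_4&q^2+q+1\pm\sqrt{2q}(q+1)&12&\Phi_6&6
\end{array}
\]
The prime $\ell=\ppd(v_0,kp)$ divides $\Phi_k$. In the last three rows we choose the sign so that $\ell$ divides the order of the torus.

In each row, an odd prime dividing both orders divides $|H:S|$. So one of the two tori, say $T$, is a $p'$-group. Its prime $\ell$ exists, because in the two exceptions to Zsigmondy's theorem $p=3$ would divide $\Phi_k$. The order formulas show that $\ell\nmid|\ZB(L)||\GC^{F_0}|$.

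The torus $T$ contains a regular element. In type $A$ take a generator. In the other classical types take squares of generators of the cyclic factors in the symplectic or special orthogonal group; the resulting element lifts to $L$, and has distinct eigenvalues because $q\geq8$. The second torus of ${}^3D_4(q)$ contains a split maximal torus of $G_2(q)$, whose regular elements are regular in $\GC^*$. In the remaining cases the elements of order $\ell$ are regular, since the centralizer of a Sylow $\Phi_k$-torus is a maximal torus; compare \cite[Lemma 2.3]{MT}.

If our regular element has order prime to $\ell$, multiply it by an element of $T$ of order $\ell$. The product is regular, as it has the original element as a power. Now Lemma \ref{unst}(ii) applies.
\end{proof}

\section{Almost simple groups. II}

It remains to treat the case $p\mid|H:S|$. Thus $S=\PSL_n^\epsilon(q)$ with $p\mid\gcd(n,v-1)$, or $S=E_6^\epsilon(q)$ with $p=3\mid v-1$.

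Call a semisimple $p'$-element $s\in L$ \emph{admissible} if it is unstable, it is not conjugate to $sz$ for $1\neq z\in\ZB(L)$, and $\CB_{\GC^*}(s)$ is a Levi subgroup whose simple factors, if any, have type $A$. An \emph{$s$-torus} is a maximal torus $T$ of $H$ dual to one containing $s$. We write $R_{T,s}$ for the corresponding Deligne--Lusztig character. On $p$-elements it agrees with $R_T:=R_{T,1}$.

\begin{prop}\label{crit}
Let $s$ be admissible and $\psi\in\EC(H,s)$. Then $\psi_K$ is irreducible, and each $\beta\in\Irr(A|\psi_K)$ is $p$-rational and satisfies $Z(\beta)=cZ(\psi_K)$ with $c$ an integer prime to $p$. Moreover, $\beta(x)=0$ for each $p$-element $x\in S$ having no $\Aut(S)$-conjugate in an $s$-torus.
\end{prop}

\begin{proof}
As $\psi\hat z\neq\psi$ for $z\neq1$, the character $\theta=\psi_K$ is irreducible. Unipotent characters in type $A$ are uniform, so $\psi$ is a rational combination of the $R_{T,s}$. Hence $\psi$ is $p$-rational, and it vanishes at the semisimple elements lying in no $s$-torus. By Lemmas \ref{unst}(i) and \ref{up}, it remains to produce the generalized character required in Lemma \ref{up}(ii).

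Let $\EC_p(H,s)$ be the union of the series $\EC(H,st)$ over the $p$-elements $t\in\CB_L(s)$. It is a union of $p$-blocks \cite[Theorem 9.12]{CE}. The functions $\chi^\circ$ with $\chi\in\EC(H,s)$ form a $\ZZ$-basis of the generalized Brauer characters of these blocks. Indeed, this holds for any group with connected centre at a good prime \cite[Theorem 5.1]{GH}. It therefore holds for the Levi subgroup of $\GC$ dual to $\CB_{\GC^*}(s)$, and it passes to $H$ because Lusztig induction from that subgroup gives a Morita equivalence \cite{BR}.

So there is a unique integral combination $\Psi$ of projective characters of these blocks such that $[\Psi,\psi]=1$ and $[\Psi,\chi]=0$ for all other $\chi\in\EC(H,s)$. Now $[\Psi,\psi\hat z]=[\Psi,\psi\hat z_{p'}]$. This is $1$ if $z$ is a $p$-element. Otherwise it is $0$, since $sz_{p'}$ is not conjugate to $s$. Summing over $\hat z\in\Irr(H/K)$ gives $[\Psi_K,\theta]=|H:K|_p$.

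If $g\in I_A(\theta)$, then $\psi^g=\psi\hat z$ with $\hat z\in\Irr(H/K)$. The map $\chi\mapsto\chi^g\hat z^{-1}$ permutes the Lusztig series, the blocks and the projective characters, and it fixes $\psi$. By uniqueness it fixes $\Psi$. Thus $g$ fixes $\Psi_K$, as required.
\end{proof}

To obtain the conclusion of Theorem \ref{simple}(i), it is now enough to find an admissible $s$, an element $x$ as above, and an integral combination $\Xi$ of $\EC(H,s)$ with $p\nmid Z(\Xi_K)$. Usually $\Xi$ will be some $R_{T,s}$.

For an $F$-stable connected reductive group $\mathcal C$ of $\mathbb F_q$-rank $e$, put $\|\mathcal C\|:=(-1)^e|\mathcal C^F|_{r'}$. This is the order polynomial with its power of $q$ removed, normalized to have constant term $1$. For example, $\|\GL_n^\epsilon\|=\prod_{i=1}^n(1-v^i)$. This convention lets us treat both signs $\epsilon$ together.

\begin{lem}\label{formula}
Let $X=\mathcal H^F$ be $H$ or $\GL_n^\epsilon(q)$, let $T$ be a maximal torus of $X$, $\theta\in\Irr(T)$, and let $Q\leq X$ be a $p$-subgroup. Writing $\mathcal C_t=\CB_{\mathcal H}^\circ(t)$, we have
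\[
[R_T^X(\theta)_Q,1_Q]=\frac1{\|T\|}\sum_{t\in\OB_p(T)}\theta(t)\varphi_Q(t),\qquad
\varphi_Q(t):=\|\mathcal C_t\|\,|\CB_X(t):\mathcal C_t^F|\,\frac{|t^X\cap Q|}{|Q|}.
\]
\end{lem}

\begin{proof}
For semisimple $y$, \cite[Proposition 7.5.3]{C} gives
\[
R_T^X(\theta)(y)=\frac{\|\mathcal C_y\|}{\|T\|\,|\mathcal C_y^F|}\sum_{g\in X,\ y^g\in T}\theta(y^g).
\]
Sum over $y\in Q$. For each $t$ there are $|\CB_X(t)|\,|t^X\cap Q|$ pairs $(y,g)$ with $y^g=t$.
\end{proof}

For the rest of this section we write
\[
\delta:=v-1=mN,\qquad N:=|v-1|_p,\qquad h_i:=\frac{v^i-1}{i(v-1)}=\sum_{j\geq0}\binom{i-1}j\frac{\delta^j}{j+1}.
\]
For rational numbers, $a\equiv b\pmod c$ means $a-b\in c\ZZ_{(p)}$, and $a\sim b$ means that $a=ub$ for a unit $u$ of $\ZZ_{(p)}$. The expansion shows that $h_i\equiv1\pmod N$, and more precisely that
\begin{equation}\label{h}
\begin{aligned}
h_i&\equiv1+\tfrac{i-1}2\delta\pmod{pN}&&\text{if }p\geq5,\\
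h_i&\equiv1+\tfrac{i-1}2\delta+\tbinom{i-1}2\tfrac{\delta^2}3\pmod{3N^2}&&\text{if }p=3.
\end{aligned}
\end{equation}
We also put $N':=N/|H:K|_p$, and fix $\omega\in\overline{\mathbb F}_q^{\times}$ of order $p$.

\begin{prop}\label{typeA}
Theorem {\rm\ref{simple}} holds for $S=\PSL_n^\epsilon(q)$ when $p\mid\gcd(n,v-1)$.
\end{prop}

\begin{proof}
We compute in $X=\GL_n^\epsilon(q)$. It has a monomial Sylow $p$-subgroup $P=D\rtimes P_n$, where $D\cong\mathsf C_N^n$ is diagonal and $P_n\in\Syl_p(\mathsf S_n)$. The classes of maximal tori are labelled by partitions of $n$, and automorphisms preserve these types. Put $g_k:=h_1\cdots h_k$, so that $\|\GL_k^\epsilon\|=(1-v)^kk!\,g_k$.

\smallskip
(a) We first choose $s$ and $x$. Let $2\leq k<n$ with $p\nmid k$ and $(v,k)\neq(-2,2)$. Let $s_k\in L=\SL_n^\epsilon(q)$ have eigenvalues
\[
\zeta,\zeta^v,\dots,\zeta^{v^{k-1}},1,\dots,1,
\]
where $\zeta$ has order $|(v^k-1)/(v-1)|$, a number prime to $p$. The first $k$ eigenvalues are distinct, by Zsigmondy's theorem if $k\geq3$ and because $|v+1|>2$ if $k=2$. So $1$ is the only eigenvalue of order dividing $v-1$, and $s_k$ is not conjugate to $s_kz$ for $z\neq1$. If $p\mid f$, some power of $s_k$ has order $\ppd(v_0,kp)$ and only $k$ eigenvalues different from $1$. An element of that order in $\SL_n^\epsilon(q_0)$ has at least $kp$ such eigenvalues. Thus $s_k$ is admissible. The $s_k$-tori are those whose type has a part $k$.

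If $p\geq5$ or $n=3$, we use only $k\geq n-2$, and $x$ is the image of
\[
\diag(1,\omega,\dots,\omega^{p-1},1,\dots,1).
\]
The type of a torus containing $x$ has at least $p$ parts, while that of an $s_k$-torus has fewer.

If $p=3<n$, we choose $x$ as in \cite{DTZ}. It is the image of $\diag(y^{e_1},\dots,y^{e_{n/3}})$, where $y\in\GL_3^\epsilon(q)$ has eigenvalues of order $3N$, and the $e_i$ are prime to $3$ and have sum $0$. All parts of the type of a torus containing $x$ are divisible by $3$, so it is not an $s_k$-torus.

\smallskip
(b) Let $T$ have type $(k,n-k)$ with $p\nmid k$. Then $\OB_p(T)$ consists of $N^2$ elements $\diag(\xi I_k,\xi'I_{n-k})$. Of these, $NN'$ lie in the preimage of $K$, and $N$ are scalar. An element of $P\smallsetminus D$ has at least $p$ distinct eigenvalues, so each nonscalar element of $\OB_p(T)$ has exactly $\binom nk$ conjugates in $P$. Lemma \ref{formula} gives
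\begin{equation}\label{two}
Z((R_T)_K)\sim\frac{\rho+N'-1}{N'}=1+\frac{\rho-1}{N'},\qquad\rho:=\frac{g_n}{g_kg_{n-k}}\equiv1\pmod N.
\end{equation}
If $N'<N$, this is a unit, and $k=n-1$ gives the conclusion of Theorem \ref{simple}(i). So assume $N'=N$. Then $Z(\Xi_K)=Z(\Xi)$ for all $\Xi$.

If $p\geq5$, then by \eqref{h} the right side of \eqref{two} is $1+k(n-k)m/2$ modulo $p$. For $k=n-1$ and $k=n-2$ we get $1-m/2$ and $1-2m$. These cannot both be $0$ modulo $p$, and we are done.

Now let $p=3$. For $k=n-1$ we have $\rho=h_n$, and the right side of \eqref{two} is $1+m+N/3$ modulo $3$. So we may assume that this residue is $0$. In particular, $v\neq-2$.

\smallskip
(c) Suppose $n\geq6$. For $j=1,2$, let $T_j$ have type $(k_1,k_2,k_3)=(n-2j,j,j)$; it is an $s_{n-2j}$-torus. Each $k_i$ is congruent to $j$ modulo $3$, and so is $\kappa:=k_1k_2k_3$. The group $\OB_3(T_j)$ consists of $N^3$ block scalar matrices.

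If such a matrix $t$ is conjugate to an element of $P\smallsetminus D$, then its three scalars are $\xi,\xi\omega,\xi\omega^2$ in some order. Modulo scalars there are two such $t$. The conjugates of $t$ in $P$ project to products of $l\leq j$ disjoint $3$-cycles, and the entries along each cycle have product $\xi^3$. For $l\leq2$, the group $P_n$ contains $2^l\binom{n/3}l$ such permutations. Hence $|t^X\cap P|=(1+c)|t^X\cap D|$, where
\[
c=\sum_{l=1}^j2^l\binom{n/3}lN^{2l}\binom{n-3l}{k_1-l,k_2-l,k_3-l}\bigg/\binom n{k_1,k_2,k_3}.
\]
The term $l=1$ is $2N^2\kappa/(3(n-1)(n-2))$. The term $l=2$, present only for $j=2$, is
\[
\frac{2N^4\kappa\prod_i(k_i-1)}{9(n-1)(n-2)(n-4)(n-5)}.
\]
It follows that
\begin{equation}\label{c}
\frac{2c}{N^2}\equiv\frac{4\kappa}{3(n-1)(n-2)}+2(j-1)\frac{N^2}9\pmod3.
\end{equation}
Put $\rho_{il}=g_{k_i+k_l}/(g_{k_i}g_{k_l})$ and $\rho_{123}=g_n/(g_{k_1}g_{k_2}g_{k_3})$. Sorting the elements $t$ according to which scalars coincide, we obtain from Lemma \ref{formula}
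\[
Z(R_{T_j})\sim U_j:=N^{-2}\Bigl(\rho_{123}+(N-1)\sum_{i<l}\rho_{il}+(N-1)(N-2)+2c\Bigr).
\]

Write $\eta:=h_3/h_2^2=1+N\lambda$, so that $\lambda=m^2N/(12h_2^2)\equiv N/3\pmod3$. We claim that
\[
h_{i+1}\equiv h_2^i\,\eta^{\binom i2}\pmod{3N^2}.
\]
Modulo $N^3$, the right side is a quadratic in $i$ plus $N^2$ times a polynomial in $i$, both over $\ZZ_{(3)}$. By \eqref{h} and the congruence $i^3\equiv i\pmod3$, both sides are therefore given modulo $3N^2$ by quadratics over $\ZZ_{(3)}$. They agree for $i=0,1,2$, and the claim follows.

Thus $g_k\equiv h_2^{\binom k2}\eta^{\binom k3}\pmod{3N^2}$. Hence $\rho_{il}=1+Nb_{il}$, where the three numbers $b_{il}$ are congruent modulo $3$, and $\rho_{123}\equiv\rho_{12}\rho_{13}\rho_{23}\eta^\kappa\pmod{3N^2}$. In particular $\sum b_{il}\equiv0\pmod3$, and
\[
\rho_{123}-\sum_{i<l}\rho_{il}+2\equiv N\kappa\lambda+N^2\binom\kappa2\lambda^2\pmod{3N^2}.
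\]
Here $\binom\kappa2\lambda^2\equiv(j-1)N^2/9\pmod3$, which cancels the last term of \eqref{c} modulo $3$. We conclude that
\[
U_j\equiv1+\kappa C\pmod3,\qquad C:=\frac\lambda N+\frac4{3(n-1)(n-2)}.
\]
The number $C$ does not depend on $j$, and it lies in $\ZZ_{(3)}$ because $U_1$ does. So $U_1+U_2\equiv2+3C\equiv2\pmod3$, and one of the $Z(R_{T_j})$ is prime to $3$.

\smallskip
(d) Finally let $n=3$, so that $K=H$. Write $R_{111},R_{21},R_3$ for the three $R_T$, and put $\pi:=(R_{111}+R_{21})/2$. From $6\cdot1_H=R_{111}+3R_{21}+2R_3$ we get
\begin{equation}\label{rel}
Z(R_3)=3-Z(\pi)-Z(R_{21}).
\end{equation}
Let $\bar D$ be $D$ modulo scalars, and $t_0=\diag(1,\omega,\omega^2)$. As in (c), $t_0$ has $6+2N^2$ conjugates in $P$. For a torus $T\leq H$ of type $(1,1,1)$, Lemma \ref{formula} reads
\begin{equation}\label{split}
3N^2Z(R_T^H(\theta))=\sum_{t\in\bar D}\theta(t)e(t).
\end{equation}
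Here $e(1)=(1+v)(1+v+v^2)$ and $e(t_0^{\pm1})=6+2N^2$. We have $e(t)=6+3\delta$ for the $3(N-1)$ elements with two distinct eigenvalues, and $e(t)=6$ for all other $t$. Thus $Z(R_{111})=(m^3N+5m^2+9m+10)/3$. Similarly, $3N^2Z(R_{21})=1-v^3+3(N-1)(1-v)$. Therefore
\begin{equation}\label{three}
Z(R_{21})=-m\Bigl(1+m+\frac{m^2N}3\Bigr),\qquad Z(\pi)=\frac{m^2+3m+5}3.
\end{equation}
Now $3\mid Z(\pi)$ if and only if $m\equiv1$ or $5\pmod9$. Hence \emph{both numbers in \eqref{three} are divisible by $3$ exactly when $S\in\XC$}.

Let $s'\in L$ have order $(v^2+v+1)/3$ and lie in a torus of type $(3)$. This order exceeds $1$ and is prime to $v-1$. If $3\mid f$, it is divisible by $\ppd(v_0,9)$. So $s'$ is regular and admissible, and the element $x$ of (a) lies in no $s'$-torus. If $S\notin\XC$, then $3\nmid Z(R_{21})$ or $3\nmid Z(R_3)$ by \eqref{rel}. Using $s_2$ or $s'$, we obtain Theorem \ref{simple}(i).

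Let $S\in\XC$. If $N\neq9$, then $9\nmid Z(R_{21})$ by \eqref{three}, and $s_2$ provides a character $\beta_1=\beta_2$. If $N=9$, write $m=5+9j$. Then
\[
Z(R_{21})\equiv-9jm\pmod{27},\qquad Z(\pi)\equiv6+3j,\quad Z(R_3)\equiv-3(j+1)\pmod9.
\]
If $j\not\equiv2\pmod3$, then $s'$ provides $\beta_1=\beta_2$. If $j\equiv2\pmod3$, then $s_2$ provides $\beta_2$. For $\beta_1$ take $s''=\diag(\zeta,\zeta,\zeta^{-2})$, with $\zeta$ of order $|m|>1$. If $3\mid f$, then $v_0\neq-2$ and $\ppd(v_0,3)$ divides $m$, while elements of that order in $\SL_3^\epsilon(q_0)$ are regular. So $s''$ is admissible. Its series contains a character of degree $v^2+v+1$ that agrees with $\pm\pi$ on $3$-elements. This degree is divisible by $3$ and $9\nmid Z(\pi)$, so Proposition \ref{crit} yields $\beta_1$.
\end{proof}

\begin{prop}\label{E6}
Theorem {\rm\ref{simple}} holds for $S=E_6^\epsilon(q)$ when $p=3\mid v-1$.
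\end{prop}

\begin{proof}
Let $\TC\leq\GC$ be a maximal torus on which $F$ acts as $t\mapsto t^v$. Let $W$ be its Weyl group, of order $640\cdot81$, and let $D=\OB_3(\TC^F)$, of order $N^6$. Choose $P\in\Syl_3(H)$ normalizing $\TC$. Then $P/D\cong\mathsf C_3\wr\mathsf C_3$ has $6$ elements of type $A_2$, $30$ of type $2A_2$, $8$ of type $3A_2$, and $36$ of order $9$. If $y\in P$ maps to such an element $w$, then counting the $\langle w\rangle$-orbits on roots gives
\begin{equation}\label{dim}
\dim\CB_\GC(y)\leq36,\ 30,\ 24,\ 8,\quad\text{respectively.}
\end{equation}

Let $\mathcal Z\leq\TC$ be the centre of a Levi subgroup of type $D_4$, and let $D_0=D\cap\mathcal Z$, of order $N^2$. The roots outside $D_4$ restrict to $\mathcal Z$ as $\pm a,\pm b,\pm c$, where $a,b$ form a basis of the character group and $a+b+c=0$. For $1\neq t\in D_0$, the group $\mathcal C_t$ has type $D_5$ if $t$ is one of the $3(N-1)$ elements in the kernel of $a$, $b$ or $c$. Otherwise it has type $D_4$. Let $t_0\in D_0$ be given by $a(t_0)=b(t_0)=c(t_0)=\omega$.

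We use the following facts from \cite[\S4.7]{GLS}. The elements of order $3$ in $\GC$ with centralizer of dimension $30$ form one class, with component group of order $3$. Its $F$-fixed elements form three $H$-classes, one in each coset of $S$, with representatives $t_0,t_1,t_1^{-1}$. The group $\mathcal C_{t_1}^F$ has type ${}^3D_4(q)\cdot\Phi_3$.

\smallskip
(a) We claim that $t^H\cap P\subseteq D$ for $t\in D_0\smallsetminus\{t_0^{\pm1}\}$, and that
\begin{equation}\label{count}
|t_0^H\cap P|=90+24N^2+10N^4,\qquad|t_1^H\cap P|=10N^4.
\end{equation}
All these elements have centralizers of dimension at least $30$. By \eqref{dim}, outside $D$ we need only consider $y\in P$ whose image $w$ has type $A_2$ or $2A_2$. We work in a subsystem subgroup
\[
\SL_3^3/\{(z_1,z_2,z_3)\text{ central}:z_1z_2z_3=1\}
\]
containing $\TC$, in which $w$ is a $3$-cycle in the first factor or in each of the first two. The $\TC$-classes in the coset $w$ are the cosets of the torus $[\TC,w]$. They are represented by $(c_1,y_2,y_3)$ or by $(c_1,c_2,y_3)$, where the $c_i$ are permutation matrices of order $3$, and the $y_i$ are diagonal and determined up to scalars.

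Since $c_1$ is conjugate to $\diag(1,\omega,\omega^2)$, any conjugate $t\in\TC$ of $y$ takes the value $\omega$ on three roots with sum $0$. If $t\in D_0$, these roots restrict to $a,b,c$ or to their negatives, so $t=t_0^{\pm1}$. This proves the first claim.

If $y$ has order $3$, then $\dim\CB_\GC(y)$ is $24$ plus the number of $w$-fixed roots trivial on $y$. Each $y_i$ contributes $0$, $2$ or $6$ such roots. So in type $A_2$, the element $y$ is $\GC$-conjugate to $t_0$ exactly when one of $y_2,y_3$ is scalar and the other is $\diag(1,\omega,\omega^2)^{\pm1}$ up to scalars. This gives four cosets of $[\TC,w]$. In type $2A_2$ the condition is that $y_3$ be scalar, which gives one coset. All these cosets are $F$-stable and have order $3$ modulo $[\TC,w]$. By Lang's theorem, each meets $P$ in a coset of $D\cap[\TC,w]$, of size $N^2$ or $N^4$ respectively.

In type $A_2$, the element $y$ centralizes a $4$-dimensional subtorus of $\TC$. As $\Phi_1^4$ does not divide the order polynomial of $\mathcal C_{t_1}$, we have $y\in t_0^H$. In type $2A_2$, the group $D\cap[\TC,w]$ is not contained in $S$. Indeed, it contains $(u,u^{-1},1)$ for $u=\diag(\xi,\xi,\xi^{-2})$ with $\xi$ of order $3N$, and this element has no $F$-fixed lift to the simply connected group. So the $N^4$ elements are divided equally among the three $H$-classes. As $|t_0^H\cap D|=|W|/(3|W(D_4)|)=90$, we obtain \eqref{count}.

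For $t\in D_0$, let $g(t)$ be the product of the $h_d$ over the degrees $d$ of the Weyl group of $\mathcal C_t$. The degrees greater than $1$ are $2,5,6,8,9,12$ for $E_6$; $2,4,5,6,8$ for $D_5$; and $2,4,4,6$ for $D_4$. Since $t^H\cap D=t^W$ and $|P|=81N^6$, we find
\begin{equation}\label{phi}
\begin{aligned}
\varphi_P(t)&=640m^6g(t)\qquad(t\in D_0,\ t\neq t_0^{\pm1}),\\
\varphi_P(t_0^{\pm1})&=640m^6g(t_0)\bigl(1+\tfrac4{15}N^2+\tfrac19N^4\bigr),\\
\varphi_P(t_1^{\pm1})&=40m^2h_2h_3h_6h_{12}/h_4.
\end{aligned}
\end{equation}
Let $x\in S$ generate the centre of the above subsystem subgroup. Its centralizer has dimension $24$, so no $\Aut(S)$-conjugate of $x$ lies in $D_0\cup\langle t_1\rangle$. Every $3$-element of the $s$-tori used below is conjugate into this set.

\smallskip
(b) Let $s\in L$ have order $\ppd(v,8)$, chosen as $\ppd(v_0,24)$ if $3\mid f$. Then $s$ is regular and admissible. The $s$-torus $T$ has order $|\Phi_1\Phi_2\Phi_8|$ and lies in a Levi subgroup of type $D_5$, so we may take $\OB_3(T)=D_0\cap\ker a$. As in \eqref{two},
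\[
Z((R_T)_K)\sim1+(\rho-1)/N',\qquad\rho:=h_9h_{12}/h_4.
\]
This is a unit if $K=S$. If $K=H$, the right side is $1-m-N/3$ modulo $3$, by \eqref{h}. We may therefore assume that
\[
K=H,\qquad N\geq9,\qquad m\equiv1\pmod3.
\]

\smallskip
(c) The group $L$ has a subgroup of maximal rank of type $A_2(q^2)A_2^{-\epsilon}(q)$. In its second factor take $s$ of order $\ppd(v,6)$, chosen as $\ppd(v_0,18)$ if $3\mid f$. Its centralizer is a Levi subgroup of type $A_2(q^2)\cdot\Phi_6$, and $s$ is admissible. The $s$-tori $T_1,T_2,T_3$ have orders
\[
\Phi_1^2\Phi_2^2\Phi_6,\qquad|\Phi_1\Phi_2\Phi_4\Phi_6|,\qquad\Phi_3\Phi_6^2.
\]
Classes of $W$ are determined by their characteristic polynomials. So $T_1$ and $T_2$ lie in Levi subgroups of types $D_4$ and $D_5$, and $T_3$ lies in a conjugate of $\mathcal C_{t_1}$. Up to conjugacy, their Sylow $3$-subgroups are $D_0$, $D_0\cap\ker a$ and $\langle t_1\rangle$. The unipotent character of $A_2(q^2)$ labelled by $(2,1)$ shows that
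\[
\Xi:=(R_{T_1,s}-R_{T_3,s})/3
\]
is, up to sign, a member of $\EC(H,s)$. We will show that $Z(R_{T_3})$ or $Z(\Xi)$ is prime to $3$.

Put $\gamma=h_5h_8/h_4$ and $\Gamma=\gamma h_9h_{12}/h_4$. By Lemma \ref{formula} and \eqref{phi}, $Z(R_{T_1})=uU$ and $Z(R_{T_3})=u'U'$, where
\[
U=\frac{23}{15}+\frac{2N^2}9+\frac{3(\gamma-1)}N+\frac{\Gamma-3\gamma+2}{N^2},\qquad
3U'=1+\frac{h_3}{8m^4h_4h_5h_8h_9}.
\]
The factors $u=640m^4g(t_0)/(\Phi_2^2\Phi_6)$ and $u'=640m^6g(1)/(h_3\Phi_6^2)$ are both $1$ modulo $3$.

We have $\gamma=\Phi_5\Phi_8/10$ and $\Gamma=\gamma\cdot(\Phi_6\Phi_{12}\Phi_9/3)\cdot(\Phi_3/3)^2$. Since $N\geq9$, the three factors of $\Gamma$ are congruent modulo $9N^2$ to
\[
1+4\delta+9\delta^2,\qquad1+6\delta+23\delta^2,\qquad1+2\delta+\tfrac53\delta^2+\tfrac23\delta^3.
\]
Hence $\Gamma-3\gamma+2\equiv\frac{152}3\delta^2+\frac13\delta^3\pmod{9N^2}$. Together with \eqref{h}, this gives
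\[
3U\equiv\frac{23}5+36m+152m^2+m^3N,\qquad3U'\equiv1+\frac{1-10mN}{8m^4}\pmod{27}.
\]
Suppose that $3\mid Z(R_{T_3})$. Then $m^4\equiv1\pmod9$, so $m=1+9j$ for an integer $j$. The last congruences become
\[
3U\equiv9+9j+N,\qquad3U'\equiv-9+9j+N\pmod{27}.
\]
Thus $U\equiv U'\equiv0\pmod3$, and $3Z(\Xi)=uU-u'U'\equiv U-U'\equiv6\pmod9$. So $3\nmid Z(\Xi)$.
\end{proof}

Lemma \ref{easy} and Propositions \ref{generic}, \ref{typeA} and \ref{E6} together prove Theorem \ref{simple}.

\section{Proof of Theorem A and of Theorem C}

If $P\trianglelefteq G$ and $Z(\chi)\neq0$, then $P\leq\ker\chi$, so $p\nmid\chi(1)$. A character of $p'$-degree has no zero on $P$, because its values on $P$ are congruent to its degree modulo a prime ideal above $p$. So in both theorems (3) implies (1) and (2), and {\bf A(1)} implies {\bf A(2)}.

Suppose now that $P$ is not normal. We must find a character violating {\bf A(2)} under the hypothesis of Theorem A, and characters violating {\bf C(1)} and {\bf C(2)} when $p=3$. A character of the first kind serves all three purposes. Inflation preserves all the relevant properties, so we may assume that every proper quotient of $G$ has a normal Sylow $p$-subgroup. Then $\OB_p(G)=1$. Let $M$ be a minimal normal subgroup of $G$, so that $MP\trianglelefteq G$. If $p\nmid|M|$, then $\CB_P(M)=\OB_p(MP)=1$.

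\smallskip
(a) Suppose that $M$ is abelian, and hence a $p'$-group. Let $Y/M\leq MP/M$ be a chief factor of $G$. The abelian $p$-group $Y/M$ acts faithfully and coprimely on $\Irr(M)$, so it has a regular orbit. Choose $\lambda\in\Irr(M)$ with $I_Y(\lambda)=M$. Put $I=I_G(\lambda)$ and $P_0=P\cap I\in\Syl_p(I)$. Then $MP_0\trianglelefteq I$ and $MP_0/\ker\lambda\cong(M/\ker\lambda)\times P_0$. So $J=P_0\ker\lambda$ is a normal subgroup of $p'$-index in $I$.

Choose $\xi\in\Irr(I/J)$ over $\lambda$. It is $p$-rational, and $Z(\xi)=\xi(1)$ is prime to $p$. Thus $\chi=\xi^G$ is irreducible and $p$-rational, and $p\nmid Z(\chi)$ by Lemma \ref{ind}. The constituents of $\chi_Y$ are conjugates of $\lambda^Y$, so $\chi$ vanishes at the elements of order $p$ in $Y$.

\smallskip
(b) Suppose that $M=S_1\times\dots\times S_k$ with $S_i$ non-abelian simple of $p'$-order. A group acting faithfully and coprimely on a non-abelian simple group has at least two regular orbits on its irreducible characters \cite[2.6]{MT}. For one $S_i$ in each $P$-orbit, choose $\alpha_i,\alpha_i'\in\Irr(S_i)$ in distinct regular orbits of $\NB_P(S_i)/\CB_P(S_i)$. Transport them by elements of $P$ to the other factors.

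By Gluck's theorem \cite[Corollary 5.7]{MW}, a permutation group of odd order has a regular orbit on the power set. So there is $\Delta\subseteq\{1,\dots,k\}$ whose stabilizer in $P$ normalizes every $S_i$. Let $\theta\in\Irr(M)$ have components $\alpha_i$ for $i\in\Delta$ and $\alpha_i'$ for $i\notin\Delta$. An element of $P$ fixing $\theta$ stabilizes $\Delta$, so it normalizes and then centralizes every $S_i$. Thus $I_{MP}(\theta)=M$, and $p\nmid|I_G(\theta):M|$. By Lemma \ref{up}(i), $G$ has a character of $p$-defect zero, and this violates {\bf A(2)} at every element of order $p$.

\smallskip
(c) Finally, suppose that $M$ is non-abelian of order divisible by $p$. Let $S$ be a simple factor of $M$, let $X=\NB_G(S)$, and let $g_1,\dots,g_k$ be a right transversal of $X$ in $G$. Let $\beta$ be any of the characters given by Theorem \ref{simple} for $A=X/\CB_G(S)$, viewed as a character of $X$. It lies over a character $\alpha\times1\times\dots\times1$ of $M$ with $\alpha\neq1_S$, whose inertia group in $G$ is contained in $X$. By the Clifford correspondence, $\chi=\beta^G$ is irreducible. It is $p$-rational, $\beta(1)$ divides $\chi(1)$, and $Z(\chi)=|G:XP|\,Z(\beta)$ by Lemma \ref{ind}. For $x\in S$ we have
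\[
\chi(x^{g_1}\cdots x^{g_k})=k\beta(x),
\]
and the element on the left has the same order as $x$. Thus Theorem \ref{simple}(i) gives a character violating {\bf A(2)}, at an element of order $p$ if $p\geq5$. If $p=3$ and $S\in\XC$, then Theorem \ref{simple}(ii) gives characters violating {\bf C(1)} and {\bf C(2)}. \qed

\section{Proof of Theorem B}

Let $p=3$ and $G=H=\PGL_3^\epsilon(q)$ with $S\in\XC$. We use the notation of part (d) of the proof of Proposition \ref{typeA}. By \eqref{rel} and \eqref{three}, the numbers $Z(\pi)$, $Z(R_{21})$, $Z(R_3)$ and $Z(R_{111})=2Z(\pi)-Z(R_{21})$ are all divisible by $3$.

Let $\chi\in\EC(H,s)$ be $3$-rational. Galois automorphisms act on Lusztig series by taking powers of $s$. So the $3$-part $u$ of $s$ is conjugate to $u^k$ for every $k$ prime to $3$. Hence $u=1$, or $u$ has eigenvalues $1,\omega,\omega^2$.

If $s=1$, then $\chi(1)\in\{1,\,q^2+\epsilon q,\,q^3\}$ is prime to $3$. If $u=1\neq s$, then on $3$-elements $\chi$ agrees up to sign with one of $\pi$, $\pi-R_{21}$, $R_{111}$, $R_{21}$, $R_3$. So $3\mid Z(\chi)$.

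In the remaining case $s$ is regular, and $\chi=\pm R_T^H(\theta)$ with $T$ of type $(1,1,1)$. We may assume that $\theta(\diag(\xi_1,\xi_2,\xi_3))=\nu(\xi_1/\xi_2)$ on $\bar D$, where $\nu\in\Irr(\mathsf C_N)$ has order $3$. Then $\theta$ is nontrivial on exactly two of the three subgroups of $\bar D$ defined by $\xi_i=\xi_j$. Also $\theta(t_0)\neq1$ if and only if $N=3$. By \eqref{split},
\begin{align*}
Z(R_{111})-Z(R_T^H(\theta))&=\frac{6N^2+6N\delta+2N^2\bigl(2-\theta(t_0)-\theta(t_0)^{-1}\bigr)}{3N^2}\\
&\equiv2\Bigl(1+m+\frac N3\Bigr)\equiv0\pmod3.
\end{align*}
Again $3\mid Z(\chi)$. Thus $G$ satisfies {\bf A(1)}, and hence {\bf A(2)}. Since $G$ is almost simple of order divisible by $3$, its Sylow $3$-subgroups are not normal. \qed

\end{document}
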